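\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[a4paper,margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Optimal contests for experimentation with private invitations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal offers a prize for an innovation that may be infeasible. Agents exert hidden effort and grow pessimistic as they fail. Halac, Kartik and Liu (2017) found the best contest in a class with symmetric and deterministic disclosure, where it can be optimal to hide successes and share the prize. We solve the problem over all payment rules and all disclosure rules, for agents with arbitrary costs and abilities. The supremum of the probability of innovation is determined by one scalar equation. It is approached, in dominant strategies, by a winner-takes-all contest that invites the agents one at a time, in a secret order and from a secret starting date. With $N$ identical agents, a profit-maximizing principal induces the fraction $N/(N+1)$ of the efficient amount of experimentation, against one half in a public contest. Finally, we show that the loss from a deadline $T$ is of exact order $T^{-2}$.
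\end{abstract}

\section{Introduction}

Firms and governments often offer prizes for innovations that nobody knows to be possible. A contestant who works without result begins to doubt that the goal can be reached, and he gives up sooner if he sees that his rivals are failing too. The designer can slow this process by hiding the rivals' results. The contestant then fears that someone has already won, and the designer must promise him a share of the prize even if he comes second. The prize thus becomes a congested resource, and part of it is spent on repeating a discovery that has already been made.

\citet{HKL} introduced the standard model of this trade-off. They identified the best contest among those in which disclosure is deterministic and symmetric across agents and earlier successes are paid at least as much as later ones. That contest shares the prize equally and stays silent until a given number of agents have succeeded. Their analysis leaves open what a designer can achieve when she may treat agents differently, randomize, and communicate in private. We answer this question.

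Specifically, we study $N$ agents whose effort produces a success at an exponential rate if the innovation is feasible, and never otherwise. The principal sees successes but not effort. She commits to a deadline, to private messages, and to nonnegative payments whose sum is at most the prize. Messages and payments may depend on the history in any way.

We first bound the rent that an agent must receive in any equilibrium of any contest. The bound depends only on how long he works when nobody succeeds, and it holds whatever he is told. We then match it with a \emph{queue contest}. The principal invites one agent at a time, stops at the first success, and pays that agent the whole prize. No effort is duplicated, and an invited agent does not know how many others have failed before him. This gives the optimal probability of innovation for arbitrary costs and abilities (Theorem~\ref{thm:main}). It also reverses the case for sharing: as contests approach the optimum, the probability of a second success tends to zero. For identical agents we solve two further problems, in which the principal chooses the payments freely (Corollary~\ref{cor:profit}) or values several successes (Proposition~\ref{prop:many}).

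We then fix the deadline. An agent who is invited late can infer that others have probably preceded him, so the calendar leaks information. A uniformly random starting date keeps the resulting loss within $O(1/T)$. We improve this to $O(1/T^2)$ and prove that no contest has a loss of smaller order (Theorem~\ref{thm:deadline}).

\subsection{Related Literature}

Our starting point is an idea of \citet{MPOA}, who study traffic routing. Their planner selects an experimenter at random, and she uses private recommendations to keep other drivers from congesting the road that rewards him. She must also allow for what uninformed drivers infer from the flows they see. We apply this idea to contests, with the prize in the role of the road and the calendar in the role of the flows. We use none of their formal results.

The learning model is the exponential bandit of \citet{KRC}. That private learning creates a rent for an agent who can postpone effort is known from \citet{BH} and \citet{HS}. \citet{Moroni} shows that a principal may give identical agents different assignments to reduce such rents, and \citet{BEM} study awards and disclosure in contests with an intermediate stage.

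Two papers are closest to ours. The first is \citet{HKL}, whose model we adopt and extend to unequal agents. Our contests improve strictly on theirs whenever two or more agents are willing to experiment. The second is \citet{EGKR}, who optimize over general feedback and prize rules when the innovation is \emph{known} to be feasible. In that case the principal can extract all rents. We borrow their observation that the expected cost of productive effort is proportional to the probability of success. To our knowledge, the unrestricted problem with unknown feasibility has not been solved before.

Several of our tools have earlier sources. Approaching agents in a secret random order is used by \citet{ST} and \citet{GS} to induce costly information acquisition, and \citet{HLR} use uncertainty about rank to motivate teams. \citet{JSC} observe that clocks prevent an order from being hidden exactly, and that a uniform random shift hides it approximately. The distribution over orders that we use for unequal agents is a form of the fair contention resolution of \citet{FV}. Our contributions are the rent bound for arbitrary information, the proof that a secret queue meets it, and the rate $T^{-2}$.

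Section~\ref{sec:model} sets up the model. Section~\ref{sec:free} finds the optimum when the principal chooses the deadline, and Section~\ref{sec:deadline} treats a given deadline. Proofs are collected in the Appendix.

\section{Model}\label{sec:model}

A principal faces $N$ agents over the time interval $[0,T]$, where $T\le\infty$. Everyone is risk neutral and nobody discounts.

\subsubsection*{Experimentation model}

The state is good ($G$) with probability $p\in(0,1)$ and bad ($B$) otherwise. Nobody observes it. Agent $i$ chooses effort $a_{i,t}\in[0,1]$ at flow cost $c_ia_{i,t}$, where $c_i>0$. He has ability $\lambda_i>0$, and we call $\lambda_i\int_0^ta_{i,s}\,ds$ his \emph{intensity} up to time $t$. Let $X_1,\dots,X_N$ be independent unit exponential variables. In the good state, agent $i$ succeeds at the time $\tau_i$ at which his intensity reaches $X_i$. We set $\tau_i=\infty$ if this does not happen or if the state is bad. Each agent succeeds at most once. We write $k_i=c_i/\lambda_i$ for the cost of a unit of intensity.

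\subsubsection*{Information structure and payments}

The principal observes the success times and has a private random seed.

\begin{definition}[Contest]
A contest with prize $W$ consists of a deadline $T$, a message rule and a payment rule. The private message to agent $i$ at time $t$ is a measurable function of the seed and the successes up to $t$. The payments $w_i\ge0$ are measurable functions of the seed and the success times, with $\sum_iw_i\le W$.
\end{definition}

Agents observe only their messages. In \citet{HKL} each agent also sees his own success, which is the special case in which the message rule reports it. Our upper bounds cover all message rules, and the contests we construct do report own successes. The results therefore hold under either convention.

\subsubsection*{Agent strategies and payoffs}

A strategy gives effort as a measurable function of time, the messages received so far, and an independent private seed. Messages react only to successes, of which there are at most $N$, so every strategy profile defines a unique play. Agent $i$ maximizes $\E[w_i-c_i\int_0^Ta_{i,t}\,dt]$. By equilibrium we mean Nash equilibrium, so our upper bounds also apply to every refinement.

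\subsubsection*{Objective}

The principal maximizes the probability of at least one success. We write it as $pQ$, where $Q$ is the probability conditional on the good state. Let $Q_T$ be the supremum of $Q$ over all contests with deadline $T$ and all their equilibria. Define
\[
b_i:=\frac{(1-p)k_i}{p(W-k_i)}.
\]
Agent $i$ would start working as the sole contestant if $pW>k_i$, that is, if $b_i<1$.

\begin{assumption}\label{ass}
We have $k_i<W$ for all $i$, and $b_i<1$ for some $i$.\footnote{By Lemma~\ref{lem:rent} below, an agent with $k_i\ge W$ does not work before the first success and can be omitted. If all the remaining $b_i$ are at least one, inequality \eqref{eq:budget} forces $Q=0$.}
\end{assumption}

Given a strategy profile, let $u_i(t)$ be agent $i$'s intensity along the play in which nobody succeeds. It is a function of the seeds. Put $Y_i=u_i(T)$, $U(t)=\sum_iu_i(t)$ and $U=U(T)$. Play in the good state follows this path until the first success, so
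\begin{equation}\label{eq:Q}
Q=\E[1-e^{-U}].
\end{equation}

\section{The model with a free deadline}\label{sec:free}

\subsection{Full and private information}

We begin with identical agents and drop the index $i$. Let $y$ be the intensity of each agent when nobody succeeds, and put
\[
s(y):=\frac1N\sum_{j=0}^{N-1}e^{-jy}.
\]
\citet{HKL} study two benchmarks. In each, $y$ makes an agent indifferent about his last unit of effort.

\begin{itemize}
\item \emph{Full information.} The first success is announced and takes the whole prize. Then
\begin{equation}\label{eq:public}
pe^{-Ny}(W-k)=(1-p)k,\qquad\text{so that } Q=1-b.
\end{equation}
\item \emph{Private information.} Nothing is announced, and all successful agents share the prize equally. The expected share of a successful agent is $s(y)$, and
\begin{equation}\label{eq:hidden}
pe^{-y}\bigl(s(y)W-k\bigr)=(1-p)k.
\end{equation}
\end{itemize}

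In their class, the first contest is optimal when $W<2k$ and the second when $W>Nk$. In between, the optimum shares the prize and discloses after a cutoff number of successes.

Suppose instead that the agents work one after another until someone succeeds, and that none of them knows his position. In the good state an agent is reached with probability $s(y)$, and he works only if he is reached. His indifference condition becomes
\begin{equation}\label{eq:queue}
pe^{-y}s(y)(W-k)=(1-p)k .
\end{equation}
For $N\ge2$ we have $e^{-(N-1)y}<s(y)<1$, so \eqref{eq:queue} has a larger solution than \eqref{eq:public} or \eqref{eq:hidden}.

\begin{example}
Let $N=2$, $p=1/2$ and $W=3k$. Full information gives $Q=1/2$ and private information gives $Q=5/9$. Equation \eqref{eq:queue} gives $Q=(\sqrt5-1)/2\approx0.618$. For general $N$, the ratio of the value under \eqref{eq:queue} to the value under full information tends to $2N/(N+1)$ as $b\uparrow1$.
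\end{example}

We now show that \eqref{eq:queue} can be approached even though agents have clocks, and that no contest improves on it.

\subsection{Information rents}

We write $\E_G$ and $\Prob_G$ for expectation and probability in the good state.

\begin{lemma}[Information rent]\label{lem:rent}
Take any message rule and any bounded nonnegative payments. In every equilibrium, for each agent $i$ and each finite $t_0\in[0,T]$,
\begin{equation}\label{eq:rent}
p\,\E_G\bigl[(w_i-k_i)\one\{t_0<\tau_i<\infty\}\bigr]\ \ge\ (1-p)k_i\,\E\bigl[e^{Y_i-u_i(t_0)}-1\bigr].
\end{equation}
\end{lemma}

The proof uses a single deviation. The agent reduces his effort so that, in the good state, the probability of succeeding at each date after $t_0$ falls by the same factor $1-\varepsilon$. This scales down his gain from success, however messages and payments are arranged. The required reduction grows exponentially along the path, and in the bad state all of it is saved cost.

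\subsection{Partial information: Incentive compatibility}

\begin{definition}[Queue contest]
The principal secretly draws disjoint time intervals $I_1,\dots,I_N\subset[0,T]$, called windows, some of which may be empty. At the start of $I_i$, if nobody has won yet, she invites agent $i$ by telling him $I_i$. An invited agent who succeeds within his window wins $W$. All other successes are ignored and unpaid. Each agent is told of his own success, and there are no other messages.
\end{definition}

An agent is \emph{obedient} if he exerts full effort from his invitation until he succeeds or his window ends, and no effort otherwise. Let $Z_i$ be the sum of $\lambda_j|I_j|$ over the windows that precede $I_i$.

\begin{lemma}[Obedience]\label{lem:obey}
Suppose that for every $i$, almost surely on the event $I_i\ne\emptyset$,
\begin{equation}\label{eq:ic}
\E\bigl[e^{-Z_i}\mid I_i\bigr]\ \ge\ b_i\,e^{\lambda_i|I_i|}.
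\end{equation}
Then obedience is a best response to every strategy profile of the other agents, and every equilibrium has the obedient outcome.
\end{lemma}

An invitation is worst news when all predecessors have worked in full. Condition \eqref{eq:ic} says that even then the agent's last unit of effort is worth its cost.

\begin{remark}
\citet{HKL} show that full information is the best disclosure policy for a winner-takes-all prize. This is consistent with our results, because their prize goes to the first success whenever it occurs. A queue contest rewards only invited successes.
\end{remark}

\subsection{Partial information: Optimality}

With unequal agents, the principal must decide how long each one works and how the order is drawn. The next lemma provides both. We write $x^+=\max\{x,0\}$.

\begin{lemma}\label{lem:order}
Under Assumption~\ref{ass}, the equation
\begin{equation}\label{eq:mu}
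\sum_i(\mu-b_i)^+=1-\prod_i\min\{1,b_i/\mu\}
\end{equation}
has a unique solution $\mu>\min_ib_i$, and $\mu\le1$. Let $y_i=(\log(\mu/b_i))^+$ and $A=\{i:y_i>0\}$. There is a random order $\prec$ on $A$ such that
\begin{equation}\label{eq:fair}
\E[R_i]=\mu\quad\text{for all }i\in A,\qquad\text{where }R_i:=\exp\Bigl(-\sum_{l\prec i}y_l\Bigr).
\end{equation}
\end{lemma}

We call the agents in $A$ \emph{active}. Each is reached with the same probability $\mu$ and works until \eqref{eq:ic} binds. Define
\[
U^*:=\sum_iy_i,\qquad Q^*:=1-e^{-U^*}=\sum_i(\mu-b_i)^+,\qquad L:=\sum_iy_i/\lambda_i .
\]
For identical agents, $y_i$ is the solution of \eqref{eq:queue}.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} holds.
\begin{enumerate}
\item Every equilibrium of every contest, with any deadline $T\le\infty$, has $Q\le Q^*$. Moreover, the probability of two or more successes is at most $K_0(Q^*-Q)$, where $K_0$ depends only on $p$, $W$ and the $k_i$.
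\item For every finite $T>L$ there is a queue contest in which obedience is dominant and
\[
Q\ \ge\ \frac{T-L}{T+L}\,Q^*.
\]
\end{enumerate}
In particular, the supremum of the probability of innovation over all contests is $pQ^*$.
\end{theorem}

The reason for the upper bound is that the agents' rents must be financed from one prize. Summing \eqref{eq:rent} with weights $1/(p(W-k_i))$ gives
\begin{equation}\label{eq:budget}
\sum_ib_i\,\E[e^{Y_i}-1]\ \le\ Q .
\end{equation}
A second success adds to the cost of effort without adding to the prize, so it makes this constraint tighter. The vector $(y_i)$ maximizes $Q$ subject to \eqref{eq:budget}.

\subsection{Other objectives}

In this subsection the agents are identical. Suppose first that the principal values the innovation at $v$ and maximizes its expected value minus her expected payments. She may use any bounded nonnegative payments, with no prize fixed in advance. Let
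\[
\xi:=\frac{p(v-k)}{(1-p)k}.
\]
Total surplus is $(1-p)k[\xi(1-e^{-U})-U]$, so for $\xi>1$ the efficient intensity is $U=\log\xi$.

\begin{corollary}\label{cor:profit}
If $\xi>1$, the supremum of profit over all deadlines, message rules and payment rules is
\[
(1-p)k\bigl[\xi+N-(N+1)\xi^{1/(N+1)}\bigr].
\]
It is approached by queue contests with a fixed prize, for which $U^*=\frac{N}{N+1}\log\xi$.
\end{corollary}

By \eqref{eq:public}, profit under full information is $(1-p)k[\xi(1-e^{-U})-(e^U-1)]$. This is maximized at $U=\frac12\log\xi$ for every $N$. With private invitations, the distortion disappears as the number of agents grows.

Suppose next that the prize is fixed and that $m$ successes are worth $v(m)$. Let $v$ be nondecreasing and concave with $v(0)=0$, and extend it linearly between integers. Write $Q^*(W')$ for the value in Theorem~\ref{thm:main} with prize $W'$, and set it to zero if $pW'\le k$.

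\begin{proposition}\label{prop:many}
The supremum of the principal's expected value over all contests is
\[
p\max_{m\in[1,N]}v(m)\,Q^*\bigl(W-(m-1)k\bigr).
\]
\end{proposition}

The principal runs a queue until the first success and then buys further successes at cost. For $v(m)=m$ and $p\to1$, the value tends to $\min\{N,W/k\}$. This agrees with the full extraction of rents found by \citet{EGKR}.

\section{The model with a given deadline}\label{sec:deadline}

If only one agent has $b_i<1$, then $Q^*$ is attained by letting him work alone for time $L$. Otherwise the deadline matters, and we can determine the order of the loss.

\begin{theorem}\label{thm:deadline}
Suppose that Assumption~\ref{ass} holds and that $b_i<1$ for at least two agents. There are constants $K_1,K_2>0$ such that, for all sufficiently large $T$,
\[
\frac{K_1}{T^2}\ \le\ Q^*-Q_T\ \le\ \frac{K_2}{T^2}.
\]
The bound on the right is achieved by a queue contest in which obedience is dominant.
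\end{theorem}

Since $Q_T$ is nondecreasing in $T$, no finite deadline attains $Q^*$. Every contest with a finite deadline, including the optimum of \citet{HKL}, is therefore strictly worse than some queue contest.

The construction draws the starting date from a distribution that vanishes smoothly at both ends. The date of an invitation then shifts an agent's belief by an amount of order $1/T$, and the principal adjusts the length of his window to match. The adjustments cancel on average, which leaves a loss of second order.

For the converse we apply Lemma~\ref{lem:rent} from a random date $t_0$. The search spends a fixed amount of time in progress, so with probability of order $1/T$ it is partly finished at $t_0$. In that event the remaining chance of winning does not cover the remaining rents. To close this gap the principal must either duplicate successes or move intensities away from their targets. The second remedy is cheaper, and its cost is quadratic.

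\section{Conclusion}

When feasibility is unknown, a contest has to limit both the pessimism that failures create and the dilution of the prize. Symmetric disclosure forces a choice between the two. Private invitations in a secret order avoid that choice, and we have shown that no other combination of messages and payments does better. The only distortion left is the rent that each agent earns from learning through his own failures.

Our results give the exact value when the principal chooses the deadline, as she does in \citet{HKL}, and the exact order of the loss when the deadline is given. We have not found the optimal contest for a short deadline or the leading constant in Theorem~\ref{thm:deadline}. Queue contests remain incentive compatible under discounting (Remark~\ref{rem:disc}), but the optimum for impatient players is also open.

\newpage
\appendix
\begin{center}\textbf{APPENDIX}\end{center}

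\section{Proofs of Section \ref{sec:free}: Free deadline}

\subsection{Proof of Lemma \ref{lem:rent}}

Fix $i$, $t_0$ and $\varepsilon\in(0,1)$. From his messages and his seed, agent $i$ can compute the effort that his equilibrium strategy prescribes. He can therefore compute the prescribed intensity $x(t)$ accumulated between $t_0$ and $t$. Consider the deviation that follows the strategy until $t_0$ and afterwards multiplies the prescribed effort by
\[
\frac{(1-\varepsilon)e^{-x(t)}}{\varepsilon+(1-\varepsilon)e^{-x(t)}}\in(0,1).
\]
The intensity he actually accumulates between $t_0$ and $t$ is then $-\log(\varepsilon+(1-\varepsilon)e^{-x(t)})$.

\emph{Bad state.} Nobody succeeds, so messages and payments are unchanged. Let $V=Y_i-u_i(t_0)$. This is almost surely finite, since payments are bounded and the agent can guarantee a payoff of zero. The deviation saves
\[
k_i\bigl[V+\log(\varepsilon+(1-\varepsilon)e^{-V})\bigr]=k_i\log\bigl(1+\varepsilon(e^V-1)\bigr).
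\]

\emph{Good state.} Condition on all seeds and on $X_j$ for $j\ne i$. For each $s$, finite or infinite, consider the play in which $\tau_i$ is set equal to $s$. Effort is hidden, so the messages, payments and other agents' efforts in this play are the same under both strategies of $i$. Let $w(s)$ be his payment, and let $\hat c(s)\ge0$ be the cost of the effort prescribed to him after $s$. Let $\bar u(t)$ be his prescribed intensity in the play with $s=\infty$. The play for any other $s$ agrees with this one before $s$.

In equilibrium, $\Prob(\tau_i>t)=e^{-\bar u(t)}$. Under the deviation, for $t\ge t_0$, this probability is
\[
\varepsilon e^{-\bar u(t_0)}+(1-\varepsilon)e^{-\bar u(t)}.
\]
So the law of $\tau_i$ is unchanged on $[0,t_0]$ and is multiplied by $1-\varepsilon$ on $(t_0,\infty)$. The mass that is removed moves to $\infty$.

Before his success, the agent's flow cost is $k_i$ times his hazard rate. Under any strategy, the expected cost of that effort is therefore $k_i\Prob(\tau_i<\infty)$. His equilibrium payoff is thus
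\[
\E\bigl[(w(\tau_i)-k_i-\hat c(\tau_i))\one\{\tau_i<\infty\}+w(\infty)\one\{\tau_i=\infty\}\bigr].
\]
The deviation can only lower effort after a success, so its payoff is at least the same expression under the new law of $\tau_i$. Since $\hat c\ge0$ and $w(\infty)\ge0$, the agent loses at most $\varepsilon\,\E[(w(\tau_i)-k_i)\one\{t_0<\tau_i<\infty\}]$.

The deviation is not profitable. Removing the conditioning, we obtain
\[
(1-p)k_i\,\E\log\bigl(1+\varepsilon(e^V-1)\bigr)\le\varepsilon p\,\E_G\bigl[(w_i-k_i)\one\{t_0<\tau_i<\infty\}\bigr].
\]
Divide by $\varepsilon$, let $\varepsilon\to0$, and apply Fatou's lemma. \qed

\subsection{Proof of Lemma \ref{lem:obey}}

Fix any strategies of the other agents. Condition on agent $i$'s seed and on $I_i=I$. If $I$ is empty he cannot win, and effort only costs. So let $I$ be nonempty.

In the bad state he is invited for sure. Let $r$ be the probability that he is invited in the good state. His uninvited successes are ignored and are not reported to others, so the invitation depends neither on his strategy nor on $X_i$. Given the windows and the past, an invited predecessor $j$ wins with probability at most $1-e^{-\lambda_j|I_j|}$, whatever he does. Hence
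\[
r\ge\E[e^{-Z_i}\mid I_i=I]\ge b_ie^{\lambda_i|I|}.
\]

During the window, agent $i$ receives no message other than news of his own success. His strategy thus determines an intensity $x\le\lambda_i|I|$ that he accumulates in the window if he is invited and does not succeed. In the good state he wins with probability at most $r(1-e^{-x})$. The effort in the window that precedes his success has expected cost $k_i$ times his probability of winning. In the bad state his effort in the window costs $k_ix$. All other effort has nonnegative cost. His payoff is therefore at most
\[
\Phi(x):=pr(1-e^{-x})(W-k_i)-(1-p)k_ix=p(W-k_i)\bigl[r(1-e^{-x})-b_ix\bigr].
\]
The bound on $r$ shows that $\Phi$ is strictly increasing on $[0,\lambda_i|I|]$, and obedience earns exactly $\Phi(\lambda_i|I|)$. Any strategy that works less in the window, or works at other times, earns strictly less. \qed

\begin{remark}\label{rem:disc}
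Suppose that the agent discounts at rate $\rho$ and that the prize is paid at the moment of success. If $x(t)$ is his intensity in the window up to $t$, the bound on his payoff becomes $\int_Ie^{-\rho t}\,d\Phi(x(t))$. Integration by parts shows that this is increasing in the path $x(\cdot)$. So obedience remains dominant.
\end{remark}

\subsection{Proof of Lemma \ref{lem:order}}

For nonzero $z\in[0,1)^N$, define
\[
f(z)=\frac{1-\prod_i(1-z_i)}{\sum_iz_i}.
\]
Then $f\le1$, and $f(z)\to1$ as $z\to0$. Fix $i$, and let $P=1-\prod_{j\ne i}(1-z_j)$ and $M=\sum_{j\ne i}z_j$. We have $f=(P+(1-P)z_i)/(M+z_i)$, so $\partial f/\partial z_i$ has the sign of $(1-P)M-P$. If $M=0$, this is zero. If $M>0$, put $x=-\log(1-P)\ge M$. Then
\[
(1-P)M\le xe^{-x}<1-e^{-x}=P.
\]
Hence $f$ is nonincreasing in each coordinate, and strictly decreasing in it when another coordinate is positive.

For $\mu>\min_ib_i$, let $z_i(\mu)=(1-b_i/\mu)^+$. Equation \eqref{eq:mu} reads $\mu=f(z(\mu))$. The function $\mu-f(z(\mu))$ is continuous and strictly increasing. It tends to $\min_ib_i-1<0$ at the left endpoint and is nonnegative at $\mu=1$. This proves existence, uniqueness and $\mu\le1$.

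From now on let $z_i=z_i(\mu)=1-e^{-y_i}$. For $S\subset A$, put $F(S)=1-\prod_{i\in S}(1-z_i)$. The monotonicity of $f$ gives
\begin{equation}\label{eq:poly}
\mu\sum_{i\in S}z_i\le F(S),\quad\text{with equality exactly when }S=\emptyset\text{ or }S=A.
\end{equation}
We use the following theorem of \citet{Shapley}. Let $F$ be submodular on the subsets of $A$, with $F(\emptyset)=0$. Let $q\in\mathbb R^A$ satisfy $\sum_{i\in S}q_i\le F(S)$ for all $S$, with equality for $S=A$. Then $q$ is a convex combination, over orders $\prec$ on $A$, of the vectors with coordinates $F(\{l:l\preceq i\})-F(\{l:l\prec i\})$.

Our $F$ is submodular, and these coordinates equal $z_iR_i$. Applying the theorem to $q_i=\mu z_i$ gives \eqref{eq:fair}. \qed

\subsection{Two inequalities used in Theorems \ref{thm:main} and \ref{thm:deadline}}

Fix an equilibrium, and let $\Delta$ be the probability of two or more successes in the good state. Define
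\[
\gamma=\min_i\frac{k_i}{W-k_i},\qquad\nu=\mu e^{U^*}-1,\qquad\delta_i=Y_i-y_i,\qquad J=\mu\sum_i(e^{\delta_i}-1-\delta_i).
\]
Clearly $\gamma>0$ and $J\ge0$. Also $\nu>0$, because $\mu=Q^*/\sum_iz_i>(1-e^{-U^*})/U^*>e^{-U^*}$. Finally, let
\begin{equation}\label{eq:Psi}
\Psi_t=\sum_ib_i\bigl(e^{Y_i-u_i(t)}-1\bigr)-\bigl(e^{-U(t)}-e^{-U}\bigr).
\end{equation}

\begin{lemma}\label{lem:two}
Every equilibrium satisfies
\begin{align}
\nu(Q^*-Q)&\ge\E[J]+\gamma\Delta,\label{eq:global}\\
\Delta&\ge\E[\Psi_t]\qquad\text{for all finite }t\in[0,T].\label{eq:late}
\end{align}
\end{lemma}

\begin{proof}
Let $S_t=\{i:t<\tau_i<\infty\}$. Dividing \eqref{eq:rent} by $p(W-k_i)$ and summing over $i$ gives
\begin{equation}\label{eq:sum}
\sum_ib_i\,\E\bigl[e^{Y_i-u_i(t)}-1\bigr]\le\E_G\sum_{i\in S_t}\frac{w_i-k_i}{W-k_i}.
\end{equation}
Since $w_i\le W$,
\[
\frac{w_i-k_i}{W-k_i}=\frac{w_i}W-\Bigl(1-\frac{w_i}W\Bigr)\frac{k_i}{W-k_i}\le\frac{w_i}W-\gamma\Bigl(1-\frac{w_i}W\Bigr).
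\]
The payments sum to at most $W$. So when $S_t$ is nonempty, the sum on the right of \eqref{eq:sum} is at most $1-\gamma(|S_t|-1)$.

If $S_t$ is nonempty, then either the first success comes after $t$ or there are at least two successes. Hence $\Prob_G(S_t\ne\emptyset)\le\E[e^{-U(t)}-e^{-U}]+\Delta$, which proves \eqref{eq:late}. Taking $t=0$ in \eqref{eq:sum} gives the following stronger form of \eqref{eq:budget}:
\begin{equation}\label{eq:budget2}
\sum_ib_i\,\E[e^{Y_i}-1]\le Q-\gamma\Delta .
\end{equation}

We now bound the left side from below. For active $i$ we have $b_ie^{y_i}=\mu$. For inactive $i$ we have $b_i\ge\mu$ and $\delta_i\ge0$. In both cases $b_i(e^{Y_i}-e^{y_i})\ge\mu(e^{\delta_i}-1)$. Also $\sum_ib_i(e^{y_i}-1)=Q^*$. Therefore
\[
\sum_ib_i(e^{Y_i}-1)\ge Q^*+\mu(U-U^*)+J .
\]
By concavity, $(1-e^{-U})-Q^*\le e^{-U^*}(U-U^*)$. Taking expectations and using \eqref{eq:Q},
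\[
\sum_ib_i\,\E[e^{Y_i}-1]\ge Q^*+(1+\nu)(Q-Q^*)+\E[J].
\]
Comparing this with \eqref{eq:budget2} gives \eqref{eq:global}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Statement 1 follows from \eqref{eq:global}, with $K_0=\nu/\gamma$.

For statement 2, draw the order $\prec$ of Lemma~\ref{lem:order}. Independently draw $t_*$ uniformly from $[-L,T]$. Starting at $t_*$, lay out consecutive intervals of lengths $y_i/\lambda_i$ for the active agents, in the order $\prec$. An agent's window is his interval if that interval lies in $[0,T]$, and is empty otherwise.

Agent $i$'s interval starts at $t_*+o_i$, where the offset $o_i\in[0,L]$ depends only on the order. For every order, this starting time has density $1/(T+L)$ at all points of $[0,T]$. So conditional on any nonempty value of $I_i$, the order has its original distribution. Removing windows can only lower $Z_i$, and thus
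\[
\E[e^{-Z_i}\mid I_i]\ge\E[R_i]=\mu=b_ie^{y_i}.
\]
By Lemma~\ref{lem:obey}, obedience is dominant. With probability $(T-L)/(T+L)$ we have $t_*\in[0,T-L]$, and then $U=U^*$. Equation \eqref{eq:Q} completes the proof. \qed

\subsection{Proofs of Corollary \ref{cor:profit} and Proposition \ref{prop:many}}

For $q\in[0,1)$, let $H(q)=N\bigl((1-q)^{-1/N}-1\bigr)$. This function is strictly convex, with $H(0)=0$ and $H'(0)=1$. So $H(q)/q$ increases strictly from $1$ to $\infty$. For identical agents, \eqref{eq:mu} is equivalent to
\begin{equation}\label{eq:H}
(1-p)k\,H(Q^*)=p(W-k)Q^*,\qquad Q^*>0.
\end{equation}
Two applications of Jensen's inequality give
\[
\sum_i\E[e^{Y_i}-1]\ge\E\bigl[N(e^{U/N}-1)\bigr]=\E\bigl[H(1-e^{-U})\bigr]\ge H(Q).
\]
Consider an equilibrium with $Q>0$. Let $m\in[1,N]$ be the expected number of successes, given that there is at least one. Summing \eqref{eq:rent} at $t_0=0$ yields
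\begin{equation}\label{eq:pay}
p\,\E_G\sum_iw_i\one\{\tau_i<\infty\}\ \ge\ pkmQ+(1-p)k\,H(Q).
\end{equation}

\emph{Proof of Corollary \ref{cor:profit}.} Write $Q=1-e^{-x}$. By \eqref{eq:pay} and $m\ge1$, profit is at most
\[
(1-p)k\bigl[\xi(1-e^{-x})-N(e^{x/N}-1)\bigr].
\]
This bound also holds when $Q=0$. It is concave in $x$ and is maximized at $x=\frac N{N+1}\log\xi$, where it has the stated value.

Choose $W$ so that \eqref{eq:H} holds with $Q^*=1-e^{-x}$ for this $x$. Then $b=Q^*/H(Q^*)<1$, so Assumption~\ref{ass} holds. The contests of Theorem~\ref{thm:main} give a profit that tends to $p(v-W)Q^*$. By \eqref{eq:H}, this equals the bound. \qed

\medskip
\emph{Proof of Proposition \ref{prop:many}.} Write $W_m=W-(m-1)k$. The left side of \eqref{eq:pay} is at most $pWQ$, so
\[
(1-p)k\,H(Q)/Q\le p(W_m-k).
\]
By \eqref{eq:H} and the monotonicity of $H(q)/q$, we get $Q\le Q^*(W_m)$. By concavity, the principal's expected value is at most $pQv(m)$. This proves the upper bound.

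Conversely, fix $m\in[1,N]$ with $Q^*(W_m)>0$, so that $W>mk$. Draw a secret integer $\tilde m\in\{\lfloor m\rfloor,\lceil m\rceil\}$ with mean $m$. On $[0,T]$, run the queue of Theorem~\ref{thm:main} designed for the prize $W_m$. If there is a winner, announce this at time $T$ and pay him $W-(\tilde m-1)k>0$. Then invite $\tilde m-1$ other agents to work during $[T,2T]$, and pay $k$ to each of them who succeeds in that interval. Total payments never exceed $W$.

An agent invited to the second phase knows that the state is good. He earns zero in that phase from any effort before his success, so he is willing to work until he succeeds. In the first phase the winner expects $W_m$, so Lemma~\ref{lem:obey} applies unchanged. As $T\to\infty$, the expected value tends to $pQ^*(W_m)\E[v(\tilde m)]=pQ^*(W_m)v(m)$. \qed

\section{Proofs of Section \ref{sec:deadline}: Given deadline}

Let $n=|A|$. If $n=1$, then $\mu=f(z)=1$, and every agent with $b_i<1$ is active. So the hypothesis of Theorem~\ref{thm:deadline} implies $n\ge2$. All constants below are independent of $T$.

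\subsection{A contest with loss $O(T^{-2})$}

\textbf{Step 1: A linear system.} Take the random order of Lemma~\ref{lem:order}, and let $\kappa_i$ be the number of predecessors of $i$. For $i,l\in A$, define
\[
\Gamma_{il}=\frac{\E[R_i\one\{l\prec i\}]}{\mu}\ge0,\qquad g_i=\E[\kappa_i]-\frac{\E[\kappa_iR_i]}\mu .
\]
We claim that $\mathrm{Id}+\Gamma$ is invertible. For $x\in\mathbb R^A$, put $s_i=\sum_{l\preceq i}x_l$. By \eqref{eq:fair},
\[
\mu\,x^\top(\mathrm{Id}+\Gamma)x=\E\sum_iR_ix_is_i=\frac12\E\sum_iR_ix_i^2+\frac12\E\sum_iR_i\bigl(s_i^2-(s_i-x_i)^2\bigr).
\]
Along each order, $R_i$ is positive and decreasing, and $s_i-x_i$ is the previous partial sum. Summation by parts shows that the last sum is nonnegative. So the whole expression is at least $\frac\mu2\sum_ix_i^2$, which proves the claim. Let $\beta$ solve $(\mathrm{Id}+\Gamma)\beta=g$.

\medskip\noindent\textbf{Step 2: The windows.} Let $\ell=\max_{i\in A}(y_i+1)/\lambda_i$ and $M=\lfloor T/\ell\rfloor$. Slot $j$ is the interval $[(j-1)\ell,j\ell)$. For $0<j<M$, put
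\[
\psi(j)=j^2(M-j)^2,\qquad h_j=\frac2j-\frac2{M-j},\qquad d_j=\min\{j,M-j\},\qquad e_{ij}=\beta_ih_j-\frac C{d_j^2},
\]
where $C\ge2n$ is a large constant chosen below. Note that $|h_j|\le2/d_j$.

Independently of the order, draw a starting slot $s\in\{1,\dots,M-1\}$ with probability proportional to $\psi(s)$. Active agent $i$ is assigned the slot $j=s+\kappa_i$. If $C\le j\le M-C$, his window begins at the start of that slot and has length $(y_i+e_{ij})/\lambda_i$. Otherwise it is empty.

Whenever $d_j\ge C/2$ we have $e_{ij}=O(1/C)$. For large $C$ this gives $0<y_i+e_{ij}\le y_i+1$, so each window fits in its slot.

\medskip\noindent\textbf{Step 3: Obedience.} Fix $i$ and $j$ with $d:=d_j\ge C$. In this step the constants in $O(\cdot)$ do not depend on $C$, $j$ or $M$. Since $C/d\le1$, we have $e_{lj}=O(1/d)$. For $0\le m<n$ we also have
\begin{align*}
\frac{\psi(j-m)}{\psi(j)}&=\Bigl(1-\frac mj\Bigr)^2\Bigl(1+\frac m{M-j}\Bigr)^2=1-mh_j+O(d^{-2}),\\
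e_{l,j-m}&=e_{lj}+O(d^{-2})+O(Cd^{-3})=e_{lj}+O(d^{-2}).
\end{align*}
The window $I_i$ reveals only the slot $j$. Given that slot, the distribution of the order is reweighted in proportion to $\psi(j-\kappa_i)$. A predecessor $l$ in slot $j-m$ contributes either $0$ or $y_l+e_{l,j-m}>0$ to $Z_i$. Therefore
\begin{align*}
\E[e^{-Z_i}\mid I_i]&\ge\frac{\E\bigl[(1-\kappa_ih_j)R_i\bigl(1-\sum_{l\prec i}e_{lj}\bigr)\bigr]}{\E[1-\kappa_ih_j]}-O(d^{-2})\\
&\ge\mu\Bigl(1+g_ih_j-\sum_l\Gamma_{il}e_{lj}\Bigr)-O(d^{-2}).
\end{align*}
On the other hand, $b_ie^{\lambda_i|I_i|}=\mu\exp(e_{ij})=\mu(1+e_{ij})+O(d^{-2})$. By the choice of $\beta$,
\[
g_ih_j-e_{ij}-\sum_l\Gamma_{il}e_{lj}=\frac C{d^2}\Bigl(1+\sum_l\Gamma_{il}\Bigr)\ge\frac C{d^2}.
\]
So the left side of \eqref{eq:ic} exceeds the right side by at least $(\mu C-O(1))/d^2$. Fix $C$ large enough that this is nonnegative. By Lemma~\ref{lem:obey}, obedience is dominant.

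\medskip\noindent\textbf{Step 4: The loss.} Constants may now depend on $C$. If $d_s\ge C+n$, every active agent has a window, and $U=U^*+h_s\sum_i\beta_i+O(d_s^{-2})$. Hence
\[
1-e^{-U}=Q^*+e^{-U^*}h_s\sum_i\beta_i+O(d_s^{-2}).
\]
This formula also holds when $d_s<C+n$, because all its terms are bounded and $d_s^{-2}$ is then bounded away from zero.

Under $s\mapsto M-s$, the weight $\psi$ is symmetric and $h$ is antisymmetric. Thus $\E[h_s]=0$. Moreover, $\sum_s\psi(s)d_s^{-2}\le M^3$, while $\sum_s\psi(s)$ is of order $M^5$. So $\E[d_s^{-2}]=O(M^{-2})$, and \eqref{eq:Q} gives $Q\ge Q^*-O(T^{-2})$. \qed

\subsection{Every contest has loss $\Omega(T^{-2})$}

Fix an equilibrium of a contest with finite deadline $T$, and put $\bar\Psi=\frac1T\int_0^T\Psi_t\,dt$. By Lemma~\ref{lem:two}, for every $\eta\in[0,\gamma]$,
\begin{equation}\label{eq:combined}
\nu(Q^*-Q)\ge\E[J+\eta\bar\Psi].
\end{equation}
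We bound $J+\eta\bar\Psi$ from below for each realization of the seeds. Let $\|\delta\|=\max_i|\delta_i|$. The function $e^x-1-x$ is at least $x^2/3$ on $[-1,1]$ and increases as $x$ moves away from zero. Hence
\begin{equation}\label{eq:J}
J\ge\frac\mu3\min\{\|\delta\|,1\}^2 .
\end{equation}

\medskip\noindent\textbf{Step 1: The shortfall during the search.} On the box $\prod_i[0,y_i]$, define
\[
D(u)=1-e^{-\sum_iu_i}-\mu\sum_i(1-e^{-u_i}).
\]
This is the value of \eqref{eq:Psi} when $Y=y$ and $u(t)=u$. Indeed, an inactive agent then contributes zero, and an active agent contributes
\[
b_i(e^{y_i-u_i}-1)=(\mu-b_i)-\mu(1-e^{-u_i}).
\]

The function $D$ is affine in each of the variables $1-e^{-u_i}\in[0,z_i]$, $i\in A$. Its value at the vertex indexed by $S\subset A$ is $F(S)-\mu\sum_{i\in S}z_i$. By \eqref{eq:poly}, this is zero for $S=\emptyset$ and $S=A$, and positive otherwise. At any point, $D$ is the average of its vertex values under a product distribution. Since $n\ge2$, that distribution puts positive weight on some $S\notin\{\emptyset,A\}$ unless $u=0$ or $u=y$.

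So $D\ge0$ on the box, and $D>0$ except at these two points. By compactness there is $D_0>0$ such that
\begin{equation}\label{eq:D0}
D(u)\ge D_0\quad\text{whenever}\quad U^*/3\le\sum_iu_i\le2U^*/3.
\end{equation}

\medskip\noindent\textbf{Step 2: Realizations close to the target.} Let $\delta_0=\min\{1,U^*/(3N)\}$, and suppose that $\|\delta\|\le\delta_0$. Put $\hat u_i(t)=\min\{u_i(t),y_i\}$. Then $0\le u_i(t)-\hat u_i(t)\le\|\delta\|$. The right side of \eqref{eq:Psi} is a Lipschitz function of $(Y,u(t))$ on bounded sets. So there is a constant $K>0$ with
\[
\Psi_t\ge D(\hat u(t))-K\|\delta\|\qquad\text{for all }t.
\]

The sum $\sum_i\hat u_i(t)$ starts at $0$, increases at rate at most $\sum_i\lambda_i$, and ends at a value of at least $U^*-N\delta_0\ge2U^*/3$. It therefore spends time at least $U^*/(3\sum_i\lambda_i)$ in the range \eqref{eq:D0}. With $D_1=D_0U^*/(3\sum_i\lambda_i)$, we obtain $\bar\Psi\ge D_1/T-K\|\delta\|$. Together with \eqref{eq:J}, this gives
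\[
J+\eta\bar\Psi\ge\frac\mu3\|\delta\|^2-K\eta\|\delta\|+\frac{\eta D_1}T\ge\frac{\eta D_1}T-\frac{3K^2\eta^2}{4\mu}.
\]
Choose $\eta=2\mu D_1/(3K^2T)$. The right side then equals $\mu D_1^2/(3K^2T^2)$.

\medskip\noindent\textbf{Step 3: All other realizations.} Suppose that $\|\delta\|>\delta_0$. We always have $\Psi_t\ge-1$, so \eqref{eq:J} gives $J+\eta\bar\Psi\ge\mu\delta_0^2/3-\eta$. For large $T$ this exceeds the bound of Step 2, and $\eta\le\gamma$. Substituting both cases into \eqref{eq:combined}, we conclude that
\[
Q^*-Q\ge\frac{\mu D_1^2}{3\nu K^2T^2}.
\]
Neither the constant nor the threshold on $T$ depends on the contest or the equilibrium. This completes the proof of Theorem~\ref{thm:deadline}. \qed

\end{document}
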